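# The terminally connected factorization of a geometric morphism is transfinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osmond, and later Caramello and Osmond, state that every geometric morphism factors as a terminally connected morphism followed by a pro-étale one. We show that this is false, and we prove a sharp replacement for both Grothendieck topoi and ∞-topoi. Terminally connected morphisms are the left class of an orthogonal factorization system whose right class consists of the transfinite composites of pro-étale morphisms. If the global sections functor of the domain preserves $\kappa$-filtered colimits, then $\kappa$ pro-étale factors suffice, and one suffices when $\kappa=\omega$. The bound is attained for every uncountable regular $\kappa$. For Grothendieck topoi, every ordinal occurs as the least possible number of factors.

## 1. Introduction

A geometric morphism $f:\mathcal E\to\mathcal F$ is *terminally connected* if the canonical map on global sections $\Gamma_{\mathcal F}(A)\to\Gamma_{\mathcal E}(f^*A)$ is invertible for all $A\in\mathcal F$. It is *pro-étale* if it is a small cofiltered limit, over $\mathcal F$, of étale morphisms $\mathcal F/A_i\to\mathcal F$.

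### Previous results

A locally connected morphism factors as a connected morphism followed by an étale one [J, C3.3.5]. Caramello [C, Proposition 4.62] extended this: every essential morphism factors as a terminally connected morphism followed by an étale one. For a point of a topos, Grothendieck–Verdier localization gives a (terminally connected, pro-étale) factorization [JM, Theorem 3.7].

Osmond [O, Theorem 5.4.10] states that every morphism of Grothendieck topoi has a (terminally connected, pro-étale) factorization. This statement is also the main theorem of Caramello and Osmond [CO, §3.2], and it is the strongest one I know in the literature.

For an ∞-topos over the point, their construction becomes the unit $\mathcal E\to\beta\Pi_\infty\mathcal E$ of the shape adjunction [H1, §2]; see [Le] for a recent account. This unit has fully faithful inverse image when $\mathcal E$ is locally ∞-connected ([HA, Theorem A.1.15], [H1, §3]).

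### New results

**Theorem A.** *Let $Y$ be a convergent sequence with two limit points. Then $\mathrm{Sh}(Y)\to\mathbf{Set}$ is a composite of two pro-étale morphisms, but it has no (terminally connected, pro-étale) factorization.*

So the theorem of [O, CO] has to be changed. A *tower of length $\alpha$* is an inverse system $(\mathcal G_\beta)_{\beta\le\alpha}$ of topoi in which each $\mathcal G_{\beta+1}\to\mathcal G_\beta$ is pro-étale and $\mathcal G_\lambda=\lim_{\beta<\lambda}\mathcal G_\beta$ at limit ordinals. We call its composite $\mathcal G_\alpha\to\mathcal G_0$ an *$\alpha$-pro-étale* morphism. A morphism is *transfinitely pro-étale* if it is $\alpha$-pro-étale for some ordinal $\alpha$.

**Theorem B.** *For Grothendieck topoi, and also for ∞-topoi, the terminally connected and the transfinitely pro-étale morphisms form an orthogonal factorization system.*

The factorization of $f$ comes from a canonical tower. Write $\ell(f)$ for the first stage at which the left factor is terminally connected.

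**Theorem C.** *Let $f:\mathcal E\to\mathcal F$ be a morphism of Grothendieck topoi or of ∞-topoi. Let $\kappa$ be an infinite regular cardinal such that $\Gamma_{\mathcal E}$ preserves $\kappa$-filtered colimits.*

1. *We have $\ell(f)\le\kappa$.*
2. *If $\Gamma_{\mathcal E}f^*$ preserves $\kappa$-small limits, then $\ell(f)\le1$, so $f$ has a (terminally connected, pro-étale) factorization.*

The extra hypothesis in (2) is automatic when $\kappa=\omega$ or when $f$ is essential. Thus (2) includes the known cases of points and of essential morphisms.

Say that $f$ *needs at least $\alpha$ steps* if it has no factorization $rl$ with $l$ terminally connected and $r$ a $\delta$-pro-étale morphism, $\delta<\alpha$. This refers to all towers, not only the canonical one.

**Theorem D.**

1. *For every ordinal $\alpha$ there is a compact sober $T_1$ space $X$ such that the morphism of Grothendieck topoi $f:\mathrm{Sh}(X)\to\mathbf{Set}$ is $\alpha$-pro-étale, needs at least $\alpha$ steps, and has $\ell(f)=\alpha$. In particular, the classes of $\alpha$-pro-étale morphisms increase strictly with $\alpha$.*
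2. *For Grothendieck topoi and for ∞-topoi, and for every uncountable regular $\kappa$, there is a space $X$ such that $\Gamma_{\mathrm{Sh}(X)}$ preserves $\kappa$-filtered colimits and the terminal morphism of $\mathrm{Sh}(X)$ needs at least $\kappa$ steps.*

Hence Theorem C(1) is optimal for uncountable $\kappa$, and in neither setting does a fixed ordinal suffice. I do not determine whether every ordinal occurs as $\ell(f)$ for ∞-topoi.

The one-step construction below is that of [O, CO]. Its iteration follows the pattern of the small object argument; the point is to prove convergence, since the opposite of the category of topoi is not presentable. The examples are inspired by Taimanov's transfinitely iterated quasi-components [T].

## 2. Preliminaries

Unless a setting is specified, "topos" means either Grothendieck topos or ∞-topos. Accordingly, $\mathcal S$ denotes sets or ∞-groupoids, and limits are bilimits or homotopy limits. We write $\mathrm{Map}$ for the possibly large (∞-)groupoid of geometric morphisms. "Space" means topological space. We often identify a space or a locale with its topos of sheaves.

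We use four standard facts.

**(F1)** A lift of $g:\mathcal T\to\mathcal F$ to $\mathcal F/A$ is the same as a section $a\in\Gamma_{\mathcal T}(g^*A)$. The inverse image of $B\to A$ under this lift is the fibre of $g^*B\to g^*A$ over $a$. See [SGA4, IV.5] and [HTT, §6.3.5].

**(F2)** A small cofiltered limit of topoi $\mathcal G=\lim_i\mathcal G_i$ is the limit of the underlying categories along the direct images ([SGA4, VI.8.2], [HTT, Theorem 6.3.3.1]). Write $p_i$ for the projections. Since $\mathrm{Hom}(Z,Z')=\lim_i\mathrm{Hom}(p_{i*}Z,p_{i*}Z')$, every $Z\in\mathcal G$ satisfies
$$Z\simeq\operatorname{colim}_i\,p_i^*p_{i*}Z.\tag{1}$$

**(F3)** The functor $\mathrm{Sh}$ from locales to topoi is fully faithful and has a left adjoint, so it preserves limits. It takes local homeomorphisms to étale morphisms ([HTT, §6.4.5], [SAG, Lemma 1.4.7.7]). A Grothendieck topos étale over a locale is a locale.

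**(F4)** If $j$ is an open inclusion with closed complement $i$, every sheaf $B$ is the pullback of $j_*j^*B\to i_*i^*j_*j^*B\leftarrow i_*i^*B$. See [SGA4, IV.9], [HTT, §7.3.2] and [HA, §A.8].

A morphism $l:\mathcal E\to\mathcal M$ is *left orthogonal* to $r:\mathcal G\to\mathcal F$ if
$$\mathrm{Map}(\mathcal M,\mathcal G)\to\mathrm{Map}(\mathcal E,\mathcal G)\times_{\mathrm{Map}(\mathcal E,\mathcal F)}\mathrm{Map}(\mathcal M,\mathcal F)$$
is an equivalence. Let $\mathsf L$ be the class of terminally connected morphisms and $\mathsf L^\perp$ the class right orthogonal to it. For Grothendieck topoi, the next lemma is essentially in [O].

**Lemma 2.1.** *The class $\mathsf L$ consists exactly of the morphisms left orthogonal to all étale morphisms. Transfinitely pro-étale morphisms lie in $\mathsf L^\perp$. If $l\in\mathsf L$ and both $r$ and $rl$ lie in $\mathsf L^\perp$, then $l$ is an equivalence.*

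*Proof.* By (F1), $l$ is left orthogonal to $\mathcal F/A\to\mathcal F$ if and only if $\Gamma_{\mathcal M}(g^*A)\to\Gamma_{\mathcal E}(l^*g^*A)$ is invertible for every $g:\mathcal M\to\mathcal F$. This gives the first claim.

A right orthogonality class is closed under composition and under limits over a fixed base, which gives the second claim. It also contains $l$ whenever it contains $r$ and $rl$. In the third claim, $l$ is therefore orthogonal to itself, and so is an equivalence. ∎

Orthogonality to $\mathsf L$ then holds for *categories* of geometric morphisms too, which is the bi-orthogonality of [O]. Indeed, $\mathrm{Map}(\mathrm{Fun}(\Delta^1,\mathcal E),\mathcal G)$ is the groupoid of arrows in the category of morphisms $\mathcal E\to\mathcal G$. Moreover $\mathrm{Fun}(\Delta^1,-)$ preserves $\mathsf L$, because the global sections of an arrow are those of its source.

**Lemma 2.2.** *Let $\mathcal C$ have finite limits and let $\Psi:\mathcal C\to\mathcal S$ preserve them. If the canonical map $\theta_A:\mathrm{Hom}(1,A)\to\Psi(A)$ is surjective on $\pi_0$ for all $A$, then it is invertible for all $A$.*

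*Proof.* For $x,y:1\to A$, the map induced by $\theta_A$ on paths from $x$ to $y$ is $\theta_{1\times_A1}$. Its surjectivity on $\pi_0$ shows that $\theta_A$ is injective on $\pi_0$. So every $\theta_A$ is bijective on $\pi_0$. Taking $x=y$ and inducting on $n$ shows that every $\theta_A$ is bijective on $\pi_n$ at every base point. ∎

## 3. Proof of Theorem A

Let $N^+=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. Then $Y$ is two copies of $N^+$ glued along $\mathbb N$. It is sober, being a union of two open Hausdorff subspaces, and it is not Hausdorff.

The map $Y\to N^+$ is a local homeomorphism, and $N^+$ is a profinite locale. So $f:\mathrm{Sh}(Y)\to\mathbf{Set}$ is a composite of two pro-étale morphisms.

Suppose $f=rl$ with $l$ terminally connected and $r$ pro-étale. By Lemma 2.1, $l$ is an equivalence. By (F3), $Y$ is then a limit of discrete locales. The functor taking a locale to its space of points preserves limits, so $Y$ is a limit of discrete spaces. It is therefore Hausdorff, a contradiction. ∎

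The argument in [O] lifts global elements of objects of a site for the limit topos. Passing from these objects to arbitrary sheaves involves the colimit (1), which global sections need not preserve.

## 4. The factorization

### The canonical tower

For $f:\mathcal E\to\mathcal F$, the functor $\varphi=\Gamma_{\mathcal E}f^*$ is accessible and preserves finite limits. It is the left Kan extension of its restriction to any sufficiently large small full subcategory $\mathcal C\subset\mathcal F$. Hence
$$\varphi\simeq\operatorname{colim}_{(A,a)\in I^{op}}\mathrm{Hom}(A,-),$$
where $I$ is the category of pairs with $A\in\mathcal C$ and $a\in\varphi(A)$.

If $\varphi$ preserves $\kappa$-small limits, choose $\mathcal C$ closed under them. Then $I$ has $\kappa$-small limits, so it is $\kappa$-cofiltered. This is always possible for $\kappa=\omega$.

Define the *hull* of $f$ to be the pro-étale morphism
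$$\pi:\mathcal H=\lim_{(A,a)\in I}\mathcal F/A\longrightarrow\mathcal F.$$
By (F1) and the Yoneda lemma, lifts of $g:\mathcal T\to\mathcal F$ to $\mathcal H$ correspond to natural transformations $\varphi\to\Gamma_{\mathcal T}g^*$. In particular, any presentation of $\varphi$ as a filtered colimit of corepresentables gives the same hull.

The identity of $\varphi$ gives a lift $l:\mathcal E\to\mathcal H$ of $f$. The identity of $\mathcal H$ gives a transformation $u$ such that
$$\varphi\xrightarrow{\ u\ }\Gamma_{\mathcal H}\pi^*\longrightarrow\Gamma_{\mathcal E}l^*\pi^*=\varphi\quad\text{is the identity.}\tag{2}$$

Now put $\mathcal F_0=\mathcal F$ and $l_0=f$. Let $\mathcal F_{\alpha+1}\to\mathcal F_\alpha$ be the hull of $l_\alpha:\mathcal E\to\mathcal F_\alpha$, with lift $l_{\alpha+1}$. Take limits at limit ordinals. This is the *canonical tower*, and $\ell(f)$ is the least $\alpha$ for which $l_\alpha$ is terminally connected.

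### Convergence

**Lemma 4.1.** *Let $\mathcal G=\lim_i\mathcal G_i$ be a $\kappa$-cofiltered limit of topoi and let $l:\mathcal E\to\mathcal G$ be a morphism. Suppose that $\Gamma_{\mathcal E}$ preserves $\kappa$-filtered colimits, and that*
$$\Gamma_{\mathcal G}(p_i^*B)\to\Gamma_{\mathcal E}(l^*p_i^*B)$$
*is surjective on $\pi_0$ for all $i$ and all $B\in\mathcal G_i$. Then $l$ is terminally connected.*

*Proof.* Let $Z\in\mathcal G$. By (1),
$$\Gamma_{\mathcal E}(l^*Z)\simeq\operatorname{colim}_i\Gamma_{\mathcal E}(l^*p_i^*p_{i*}Z).$$
So a section $s$ of $l^*Z$ comes from a section of $l^*p_i^*p_{i*}Z$ for some $i$. By hypothesis, the latter comes from a section of $p_i^*p_{i*}Z$. Its image under the counit $p_i^*p_{i*}Z\to Z$ is a section of $Z$ that pulls back to $s$, up to homotopy. Now apply Lemma 2.2 to $\Gamma_{\mathcal E}l^*$. ∎

**Proof of Theorem C.** For the first part, the limit $\mathcal F_\kappa=\lim_{\alpha<\kappa}\mathcal F_\alpha$ is $\kappa$-cofiltered because $\kappa$ is regular. Let $\alpha<\kappa$ and $B\in\mathcal F_\alpha$. By equation (2), every section of $l_\alpha^*B$ is pulled back from a section over $\mathcal F_{\alpha+1}$, and hence from a section over $\mathcal F_\kappa$. Lemma 4.1 shows that $l_\kappa$ is terminally connected.

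For the second part, present the hull $\mathcal H$ with $I$ $\kappa$-cofiltered. Let $i=(A,a)\in I$ and let $B\to A$ be an object of $\mathcal F/A$. The projection $p_i:\mathcal H\to\mathcal F/A$ is classified by $u(a)$. Evaluate (2) on the arrow $B\to A$ and take fibres over $a$, $u(a)$ and $a$. By (F1) we obtain maps
$$\Gamma_{\mathcal E}(l^*p_i^*B)\to\Gamma_{\mathcal H}(p_i^*B)\to\Gamma_{\mathcal E}(l^*p_i^*B)$$
whose composite is invertible. Lemma 4.1 shows that $l=l_1$ is terminally connected. ∎

**Proof of Theorem B.** The functor $\Gamma_{\mathcal E}$ is always accessible, so Theorem C(1) factors every morphism. Orthogonality is Lemma 2.1.

That lemma also shows that a morphism left orthogonal to all transfinitely pro-étale morphisms lies in $\mathsf L$. Conversely, if $f\in\mathsf L^\perp$, the left factor of $f$ is an equivalence by the same lemma, so $f$ is transfinitely pro-étale. ∎

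In particular, $\mathsf L^\perp$ is the smallest class that contains the étale morphisms and is closed under composition and cofiltered limits over a fixed base.

**Corollary 4.2.** *On the full subcategory of topoi whose global sections functor preserves filtered colimits, (terminally connected, pro-étale) is an orthogonal factorization system.*

*Proof.* Apply Theorem C(2) with $\kappa=\omega$. The middle topos $\mathcal M$ lies in the subcategory because $\Gamma_{\mathcal M}\simeq\Gamma_{\mathcal E}l^*$. ∎

This subcategory contains the coherent Grothendieck topoi, the local topoi, and sheaves on compact Hausdorff spaces.

The same argument shows that any morphism out of a local topos has a (terminally connected, pro-étale) factorization through a local topos. So the application to local geometry in [O, §5.4] remains valid. Likewise, if $\mathcal E$ is an ∞-topos with compact terminal object, the unit $\mathcal E\to\beta\Pi_\infty\mathcal E$ is terminally connected, and in particular is a shape equivalence.

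## 5. A family of spaces

Consider pairs $(\beta,n)$, with $\beta$ an ordinal and $n\in\mathbb N$, and call $\beta$ the *level* of the pair. We fix a notion of *thin* set of pairs and an ordinal $e$, depending on the setting.

- **Grothendieck topoi:** thin means finite, and $e=1$.
- **∞-topoi:** thin means countable and finite in each level, and $e=\omega$.

Let $U_\alpha=\alpha\times\mathbb N$ and $X_\alpha=U_\alpha\cup\{\infty\}$, where $\infty$ has level $\alpha$. Declare $O\subset X_\alpha$ open if, for each $x\in O$, the points outside $O$ of level lower than $x$ form a thin set.

Points are closed. In any nonempty subspace, a point of least level is isolated. Thus every subspace with at least two points is disconnected, and so $X_\alpha$ is sober. When thin means finite, neighbourhoods of $\infty$ are cofinite, so every subspace containing $\infty$ is compact.

For $\beta\le\alpha$ there is a continuous *collapse map* $X_\alpha\to X_\beta$. It is the identity on $U_\beta$ and sends all other points to $\infty$.

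### A gluing formula

Let $U$ and $Q$ be spaces and let $\mathcal N$ be a filter of open subsets of $U$. To *attach $Q$ to $U$ along $\mathcal N$* is to topologize $Y=U\sqcup Q$ as follows. The open sets are the open subsets of $U$ and the sets $V\cup W$, with $V\in\mathcal N$ and $W\subset Q$ nonempty and open.

For example, for $\gamma\le\alpha$, the space $X_\alpha$ is obtained by attaching $X_\alpha\setminus U_\gamma$ to $U_\gamma$ along the filter of sets with thin complement.

We write $\Gamma(Q,K)$ for the sections of the constant sheaf with value $K\in\mathcal S$. For a sheaf $B$ on $Y$, put $B_{\mathcal N}=\operatorname{colim}_{V\in\mathcal N}\Gamma(V,B)$.

**Lemma 5.1.** *We have*
$$\Gamma(Y,B)\simeq\Gamma(U,B)\times_{\Gamma(Q,B_{\mathcal N})}\Gamma(Q,B|_Q).\tag{3}$$
*This is natural in $B$, and under pullback along the maps $U\sqcup Q'\to U\sqcup Q$ induced by continuous maps $Q'\to Q$.*

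*Proof.* In the notation of (F4), $i^*j_*j^*B$ is the sheafification of
$$W\mapsto\operatorname{colim}_{O\supset W}\Gamma(O\cap U,B),$$
where $O$ ranges over the open subsets of $Y$ containing $W$. For $W\ne\emptyset$, the sets $V\cup W$ with $V\in\mathcal N$ are cofinal among these $O$. So this presheaf is constant with value $B_{\mathcal N}$ on nonempty opens, and its sheafification is the constant sheaf. This identification is compatible with maps $Q'\to Q$. Now take global sections in (F4). ∎

### Constant sheaves

Fix $\gamma<\alpha$ and put $Q=X_\alpha\setminus U_\gamma$. Any two points of $Q$ above level $\gamma$ have intersecting neighbourhoods, since those neighbourhoods are cofinite in level $\gamma$. Finite subsets of level $\gamma$ are open and closed in $Q$. It follows that
$$\begin{gathered}\text{a function on $Q$ is locally constant if and only if}\\ \text{it is constant outside a finite subset of level $\gamma$.}\end{gathered}\tag{4}$$

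For ∞-topoi we need the following analogue of the contractibility of an infinite join.

**Lemma 5.2.** *In the ∞-setting, let $\mathcal N$ be the filter of subsets of $U_\omega$ that are cofinite in every level. For every ∞-groupoid $K$, the map $K\to\operatorname{colim}_{V\in\mathcal N}\Gamma(V,K)$ is an equivalence.*

*Proof.* The target preserves finite limits in $K$. By Lemma 2.2, it suffices to show that each $s\in\Gamma(V,K)$, with $V\in\mathcal N$, is homotopic to a constant section on some smaller member of $\mathcal N$.

Let $Z_k$ be the set of points of level at most $k$. Its cofinite subsets are open, and every neighbourhood of a point of level greater than $k$ contains one of them.

For each $k\ge0$, choose a point of $V$ of level $k+2$ and an open neighbourhood $W_k\subset V$ on which $s$ is homotopic to a constant $c_k\in K$. Let $P$ be the sheaf on $V$ of paths from $s$ to $c_0$. We must find a section of $P$ on a member of $\mathcal N$.

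On $W_k$, the sheaf $P$ is constant, with value the ∞-groupoid of paths from $c_k$ to $c_0$. So any germ of $P$ at a point of $W_k$ extends, up to homotopy, over $W_k$.

Choose $\tau_0\in\Gamma(W_0,P)$. Given $\tau_k$, pick a point of level $k+1$ in $W_k\cap W_{k+1}$. Choose $\tau_{k+1}\in\Gamma(W_{k+1},P)$ with the same germ there, up to homotopy. Then $\tau_k\simeq\tau_{k+1}$ on a cofinite subset of $Z_k$.

We now construct sets $T_0\subset T_1\subset\cdots\subset V$, with $T_k$ a cofinite subset of $Z_k$, and sections $t_k\in\Gamma(T_k,P)$ such that:

- $t_{k+1}|_{T_k}\simeq t_k$;
- $t_k\simeq\tau_k$ on some cofinite subset of $Z_k$.

Start with $T_0=W_0\cap Z_0$ and $t_0=\tau_0|_{T_0}$. Given $t_k$, there is a set $C\subset T_k\cap W_{k+1}$, cofinite in $Z_k$, on which $t_k\simeq\tau_{k+1}$. Let $D$ be the union of $C$ with the points of $W_{k+1}$ of level $k+1$. Then $D$ is cofinite in $Z_{k+1}$ and $D\cap T_k=C$. Glue $t_k$ and $\tau_{k+1}|_D$ along a homotopy over $C$ to obtain $t_{k+1}$ on $T_{k+1}=T_k\cup D$.

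The union $T=\bigcup_kT_k$ lies in $\mathcal N$. The sections $t_k$ and the homotopies $t_{k+1}|_{T_k}\simeq t_k$ define a point of $\lim_k\Gamma(T_k,P)=\Gamma(T,P)$. ∎

From now on we omit inverse images along collapse maps from the notation.

**Lemma 5.3.** *In either setting, let $A$ be a sheaf on $X_\gamma$ and let $\gamma+e\le\beta\le\alpha$. Then $\Gamma(X_\beta,A)\to\Gamma(X_\alpha,A)$ is invertible.*

*Proof.* Put $Q_\beta=X_\beta\setminus U_\gamma$ and $Q_\alpha=X_\alpha\setminus U_\gamma$. Both map to the point $\infty$ of $X_\gamma$, so $A$ is constant on both. By (3), it suffices to show that $\Gamma(Q_\beta,K)\to\Gamma(Q_\alpha,K)$ is invertible for all $K\in\mathcal S$.

For sheaves of sets this follows from (4).

In the ∞-setting, let $U'=[\gamma,\gamma+\omega)\times\mathbb N$, a copy of $U_\omega$. Both $Q_\beta$ and $Q_\alpha$ are obtained by attaching a space to $U'$ along the filter of Lemma 5.2. By that lemma and (3), the restrictions from $\Gamma(Q_\beta,K)$ and from $\Gamma(Q_\alpha,K)$ to $\Gamma(U',K)$ are both equivalences. ∎

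## 6. Lower bounds

We first show that a tower of length $\delta$ sees at most $e\delta$ levels. Here $e\delta$ is the ordinal product, so $e(\delta+1)=e\delta+e$.

**Proposition 6.1.** *Let $\mathcal G\to\mathcal S$ be $\delta$-pro-étale. If $e\delta\le\beta\le\alpha$, then $\mathrm{Map}(X_\beta,\mathcal G)\to\mathrm{Map}(X_\alpha,\mathcal G)$ is an equivalence.*

*Proof.* We induct on $\delta$, for all $\alpha$ and $\beta$ at once. The case $\delta=0$ is trivial, and the limit case follows by taking limits.

Suppose the claim holds for $\mathcal G_\delta$. Let $\mathcal G_{\delta+1}=\lim_i\mathcal G_\delta/A_i$ and let $e\delta+e\le\beta\le\alpha$. Since $\mathrm{Map}(X_\beta,\mathcal G_\delta)\simeq\mathrm{Map}(X_\alpha,\mathcal G_\delta)$, it suffices to compare the fibres over each morphism $X_\beta\to\mathcal G_\delta$.

By induction, such a morphism factors through some $g:X_{e\delta}\to\mathcal G_\delta$. By (F1), the map on fibres is
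$$\lim_i\Gamma(X_\beta,g^*A_i)\to\lim_i\Gamma(X_\alpha,g^*A_i).$$
It is invertible by Lemma 5.3. ∎

Next we show that a terminally connected morphism sees every point.

**Lemma 6.2.** *Let $\mathcal M\to\mathbf{Set}$ be a transfinitely pro-étale morphism of Grothendieck topoi. Then $\mathcal M$ is a locale whose points are closed. If $X$ is a space and $l:X\to\mathcal M$ is terminally connected, then the fibre of $l$ over each point of $\mathcal M$ is connected.*

*Proof.* By (F3), $\mathcal M$ is a locale. Having closed points passes to the domain of a local homeomorphism, because the fibre over a closed point is closed and discrete. It also passes to limits, because a point of a limit is the intersection of the inverse images of its projections. So the points of $\mathcal M$ are closed.

Let $m$ be a point and let $i:Z\to X$ be the inclusion of its fibre, a closed subspace. For a set $S$, the sheaf $l^*m_*S$ is terminal outside $Z$ and constant with value $S$ on $Z$. By (F4) it is the direct image under $i$ of that constant sheaf. Therefore
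$$S=\Gamma_{\mathcal M}(m_*S)\cong\Gamma(X,l^*m_*S)=\Gamma(Z,S).$$
Taking $S$ with two elements shows that $Z$ is connected. ∎

**Proposition 6.3.** *In either setting, if $e\delta<\alpha$ and $\mathcal G\to\mathcal S$ is $\delta$-pro-étale, then there is no terminally connected morphism $X_\alpha\to\mathcal G$.*

*Proof.* Apply Theorem B for Grothendieck topoi to the sheaves of sets on the space $X_\alpha$. We obtain a terminally connected map $h:X_\alpha\to\mathcal M$ to a locale that is transfinitely pro-étale over the point. By Lemma 6.2 its fibres are connected, so $h$ is injective on points. By (F3), the ∞-topos of sheaves on this locale is also transfinitely pro-étale over the point.

Suppose $l:X_\alpha\to\mathcal G$ is terminally connected. By orthogonality, $h$ factors through $l$. By Proposition 6.1, $l$ factors through the collapse $X_\alpha\to X_{e\delta}$. This collapse identifies $(e\delta,0)$ with $\infty$, contradicting the injectivity of $h$. ∎

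**Remark 6.4.** The statement of [O, CO] also fails for metrizable spaces. In the plane, take
$$X=\{(0,0),(0,1)\}\cup\bigcup_{n\ge1}\{1/n\}\times[0,1].$$
Every locally constant function on $X$ identifies $(0,0)$ with $(0,1)$. Hence so does every map to a Grothendieck topos pro-étale over $\mathbf{Set}$. No connected subset of $X$ contains both points, so by Lemma 6.2 no such map is terminally connected.

## 7. Proof of Theorem D

Limits of spaces need not be limits of locales, so we need a criterion.

**Lemma 7.1.** *Let $(Y_i)$ be an inverse system of spaces over a directed set, and let $q_i:Y\to Y_i$ be compatible continuous surjections. Suppose that:*

- *the inverse images of open subsets of the $Y_i$ form a basis of $Y$;*
- *each $Y_i$ has a basis of open sets $W$ such that $q_i^{-1}W$ is compact or maps homeomorphically onto $W$.*

*Then $Y=\lim_iY_i$ as locales, and hence as topoi.*

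*Proof.* By (F2), an open of the limit is a family $(O_i)$ such that, for $j\ge i$, the set $O_i$ is the largest open subset of $Y_i$ whose inverse image lies in $O_j$. By (1), its inverse image in $Y$ is the directed union $O=\bigcup_iq_i^{-1}O_i$. The first hypothesis shows that every open subset of $Y$ arises in this way.

It remains to show that $O$ determines $O_i$. It suffices to show that $q_i^{-1}W\subset O$ implies $W\subset O_i$, for $W$ in the given basis.

If $W'\subset Y_i$ is open and $q_i^{-1}W'\subset q_j^{-1}O_j$ for some $j\ge i$, then $W'\subset O_i$, because $q_j$ is surjective. When $q_i^{-1}W$ is compact, this applies to $W'=W$. In the other case it applies to the open sets $W'=q_i(q_i^{-1}W\cap q_j^{-1}O_j)$, which cover $W$. ∎

**Proposition 7.2.** *For Grothendieck topoi, stage $\beta\le\alpha$ of the canonical tower of $X_\alpha\to\mathbf{Set}$ is $X_\beta$, and $l_\beta$ is the collapse map.*

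*Proof.* We induct on $\beta$. The space $X_0$ is a point.

Let $\lambda$ be a limit ordinal. The space $X_\lambda$ has a basis consisting of the open subsets of the $U_\beta$, for $\beta<\lambda$, and the cofinite sets containing $\infty$. Each is pulled back from some $X_\beta$ with $\beta<\lambda$. An open subset of $X_\beta$ has compact inverse image if it contains $\infty$, and homeomorphic inverse image otherwise. So $X_\lambda=\lim_{\beta<\lambda}X_\beta$ by Lemma 7.1.

For the successor step, we compute the hull of the collapse $X_\alpha\to X_\beta$, where $\beta<\alpha$. For a finite subset $T$ of level $\beta$, let $Y_T$ be obtained by attaching the discrete space $T\cup\{\infty\}$ to $U_\beta$ along the cofinite filter. Then $Y_T\to X_\beta$ is a local homeomorphism, so we may regard $Y_T$ as a sheaf on $X_\beta$.

The $Y_T$ form an inverse system under $X_\alpha$, with maps that fix $U_\beta\cup T$ and send everything else to $\infty$. By (4), for every set $S$,
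$$\operatorname{colim}_TS^{T\cup\{\infty\}}\cong\Gamma(X_\alpha\setminus U_\beta,S).$$
Filtered colimits commute with the pullback in (3). So for every sheaf $A$ on $X_\beta$,
$$\operatorname{colim}_T\mathrm{Hom}(Y_T,A)=\operatorname{colim}_T\Gamma(Y_T,A)\cong\Gamma(X_\alpha,A).$$
The hull is therefore $\lim_TY_T$, with the lift given by the maps $X_\alpha\to Y_T$.

These maps factor through surjections $X_{\beta+1}\to Y_T$. A basis of $Y_T$ consists of the open sets that omit $\infty$, which have homeomorphic inverse image, and the sets $V\cup\{\infty\}$ with $V$ cofinite in $U_\beta$, which have compact inverse image. As $T$ varies, these inverse images form a basis of $X_{\beta+1}$. Lemma 7.1 gives $\lim_TY_T=X_{\beta+1}$. ∎

**Proof of Theorem D(1).** Take $X=X_\alpha$. By Proposition 7.2, its terminal morphism $f$ is $\alpha$-pro-étale and $l_\alpha$ is an equivalence. By Proposition 6.3 with $e=1$, it needs at least $\alpha$ steps. Hence $\ell(f)=\alpha$. ∎

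**Proof of Theorem D(2).** Take $X=X_\kappa$. Since $\kappa$ is an uncountable cardinal, $\delta<\kappa$ implies $e\delta<\kappa$. By Proposition 6.3, the terminal morphism needs at least $\kappa$ steps.

It remains to show that global sections preserve $\kappa$-filtered colimits. Let $\mathcal B$ consist of the open sets that have cardinality less than $\kappa$ or contain $\infty$. It is a basis, it contains $X$, and it is closed under finite intersections. Hence $\mathrm{Sh}(X)\simeq\mathrm{Sh}(\mathcal B)$. For ∞-topoi this holds because both sides are $0$-localic [HTT, Lemma 6.4.5.6] and have the same frame of opens.

Every open cover of a member of $\mathcal B$ has a subcover of size less than $\kappa$. This is clear for members of cardinality less than $\kappa$. For the others, it holds because a neighbourhood of $\infty$ has countable complement.

So the covers of size less than $\kappa$ form a pretopology that generates the topology of $\mathcal B$. A presheaf is a sheaf exactly when it satisfies Čech descent for these covers; for ∞-topoi see [H2, Appendix C]. These conditions involve only $\kappa$-small limits, which commute with $\kappa$-filtered colimits in $\mathcal S$. Therefore $\kappa$-filtered colimits of sheaves are computed pointwise on $\mathcal B$. Evaluating at $X\in\mathcal B$ finishes the proof. ∎

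## References

- **[C]** O. Caramello, *Denseness conditions, morphisms and equivalences of toposes*, arXiv:1906.08737.
- **[CO]** O. Caramello and A. Osmond, *On a (terminally connected, pro-etale) factorization of geometric morphisms*, arXiv:2502.04213.
- **[H1]** M. Hoyois, *Higher Galois theory*, J. Pure Appl. Algebra 222 (2018); arXiv:1506.07155.
- **[H2]** M. Hoyois, *A quadratic refinement of the Grothendieck–Lefschetz–Verdier trace formula*, Algebr. Geom. Topol. 14 (2014).
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- **[J]** P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.
- **[JM]** P. T. Johnstone and I. Moerdijk, *Local maps of toposes*, Proc. London Math. Soc. 58 (1989).
- **[Le]** G. Lehner, *Shape theory of ∞-topoi: inverse limits, products, and (co)homology*, arXiv:2608.17525.
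- **[O]** A. Osmond, *Local right biadjoints, bistable pseudofunctors and 2-geometries for Grothendieck topoi*, arXiv:2108.12697.
- **[SAG]** J. Lurie, *Spectral Algebraic Geometry*, 2018.
- **[SGA4]** M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Mathematics 269, 270, 305.
- **[T]** A. D. Taimanov, *On quasi-components of disconnected sets* (Russian), Mat. Sbornik 25(67), no. 3 (1949).
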